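\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\oA}{\mathcal A}

\title{A short proof for the Maker-Maker domination game in forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Maker-Maker domination game, two players take turns claiming vertices of a graph, and whoever first owns a dominating set wins. Duchêne, Dumas, Oijid, Parreau and Rémila characterized the forests won by the first player and deduced a linear time algorithm. We give a short, self-contained proof of both results. It rests on a few inequalities between positions, which let us treat the components of a position one at a time.
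\end{abstract}

\section{Introduction}

In a positional game, as defined by Hales and Jewett~\cite{HJ} and Erd\H{o}s and Selfridge~\cite{ES}, two players claim the vertices of a hypergraph in turn. In the \emph{Maker-Maker} convention they race to fill a hyperedge, while in the \emph{Maker-Breaker} convention one of them only defends. The first convention is usually much harder to analyze, partly because the outcome is not monotone in the set of hyperedges~\cite{Beck}.

The game whose hyperedges are the dominating sets of a forest shows this contrast well. Its Maker-Breaker version reduces to a question about matchings~\cite{MB}. Its Maker-Maker version was solved in linear time by Duchêne, Dumas, Oijid, Parreau and Rémila~\cite{MM}, through an explicit characterization and a long case analysis. We know of no other proof. Here we reprove the characterization (Theorem~\ref{th:main}) and the algorithm (Theorem~\ref{th:linear}), with three simplifications.
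\begin{itemize}
\item A position is described by the sets that each player still has to meet. The outcome is monotone in each of these two families, and this takes the place of separate arguments for splitting positions, dominated moves and leaves.
\item In~\cite{MM}, the first player maintains a global invariant, involving four kinds of components, a count, and an auxiliary class defined recursively. We use no such invariant. One comparison lemma yields inequalities that remove the components one by one.
\item For the second player, a cutting lemma reduces long components to a few small ones, and one argument serves for both paths and forks. The three game trees used in~\cite{MM} for two weak components are replaced by a single count.
\end{itemize}

We use no result of~\cite{MM}, but we borrow much from it: traps, bounded paths, the skeleton, bottom-to-top strategies, the list of favorable components, and many individual moves. Lemma~\ref{lem:strong} and the reductions of Section~\ref{sec:forests} are versions of statements proved there. Lemma~\ref{lem:matching} is the leaf argument of~\cite{MB}; see~\cite{BDKS} for general predominated trees. Giving each player a hypergraph is also the viewpoint of Galliot and Sénizergues~\cite{GS}, whose disjoint union differs from our sum. Comparing games in all sums is the standard method of combinatorial game theory~\cite{Conway}.

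Section~\ref{sec:prelim} introduces the order on positions, and Section~\ref{sec:paths} applies it to paths. Section~\ref{sec:forests} states the characterization and derives the algorithm. Section~\ref{sec:proof} proves the characterization.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Maker-Maker domination game}

The game is played on a finite nonempty graph $G$ by Alice, who starts, and Bob. We write $o(G)=\oA$ if Alice can claim a dominating set before Bob does. Otherwise the outcome is a draw, by strategy stealing. A set is dominating when it meets every closed neighborhood $N[w]$, which suggests the following definition.

A \emph{position} consists of a finite set of \emph{free} vertices and, for each player, a family of sets of free vertices, called the \emph{needs} of that player. When a player claims $x$, the needs of that player that contain $x$ disappear, and $x$ is deleted from the needs of the opponent, which may become empty sets. A player with no need left has \emph{finished}. On $G$, both players start with the closed neighborhoods as their needs.

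\emph{In a position, Bob moves first unless stated otherwise.} The position is \emph{winning} if Alice can reach a moment at which she has finished and Bob has not. It is \emph{safe} if she can finish, possibly after Bob. Winning positions are safe, and $o(G)=\oA$ if and only if some first move of Alice leads to a winning position.

\begin{observation}[Race]\label{obs:race}
Suppose that there are $k$ disjoint pairs such that each need of one player contains one of them. Then this player can finish within $k$ moves, even playing second. If the opponent has $k+1$ disjoint needs, this player finishes first.
\end{observation}

Indeed, the player always claims a vertex in a new pair, giving priority to the pair the opponent has just entered.

\subsection{Ordering positions}

The \emph{sum} $P+Q$ is the disjoint union of two positions, so a player has to finish in both. The empty position is $0$. We write $P\succeq Q$ if, for every position $R$,
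\[ R+Q \text{ is winning}\quad\Longrightarrow\quad R+P\text{ is winning}. \]
This relation is transitive and compatible with sums. We often use the next facts without mention.

\begin{observation}\label{obs:mono}
\begin{enumerate}
\item[(a)] Vertices lying in no need may be added or removed freely.
\item[(b)] If each need of Alice in $P$ contains one of her needs in $Q$, and each need of Bob in $Q$ contains one of his needs in $P$, then $P\succeq Q$. The same comparison holds with Alice moving first.
\item[(c)] $P+Q$ is safe if and only if $P$ and $Q$ are safe.
\end{enumerate}
\end{observation}

\begin{proof}
A vertex in no need acts as a pass, and passing never helps: the opponent pretends that some free vertex was claimed, and chooses another if that one is really claimed later. This gives (a). In (b) we may therefore assume that the vertex sets are equal, and Alice keeps her strategy. In (c), deleting needs preserves safety; conversely, Alice answers in the summand where Bob played, or passes if she has finished there.
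\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $P$ have at least one vertex. Then $P\succeq Q$ provided that:
\begin{enumerate}
\item[(i)] each move of Bob in $P$ has an answer in $P$ leading to a position $\succeq Q$;
\item[(ii)] whenever Alice can move from $Q$ to $Q'$, she can move from $P$ to a position $\succeq Q'$;
\item[(iii)] if Alice has no need in $Q$, she can move from $P$ to a winning position.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R+Q$ be winning. We show, by induction on the number of vertices of $R$, that each move of Bob in $R+P$ has a winning answer. If he plays in $P$, use (i). Suppose he plays in $R$. If Alice has no need in $R+Q$, use (iii). Otherwise she has a winning answer to the same move in $R+Q$. If it lies in $R$, she plays it and induction applies. If it lies in $Q$, use (ii).
\end{proof}

\subsection{Traps and forced moves}

The \emph{trap} $Z$ is the position with one vertex $z$, in which Bob needs $\{z\}$ and Alice needs nothing. It is winning.

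\begin{lemma}\label{lem:trap}
Let $P$ be safe and $Q$ be arbitrary. Then $Z+Z+P\succeq Q$, and the same holds for the position obtained from $Z+P$ when Alice claims $z$. In particular, these two positions are winning, and only condition (i) has to be checked to prove that $Z+P\succeq Q$.
\end{lemma}

\begin{proof}
If $R+Q$ is winning, then $R$ is safe, and so is $R+P$. Alice plays to finish $R+P$, and in the first position she answers a move on one trap by claiming the other. Bob never finishes. For the last sentence, take $Q=Z$ and $R=0$, and note that the move $z$ then provides (ii) and (iii) for any $Q$.
\end{proof}

We say that Alice \emph{must} make one of certain moves if every other move leaves an unsafe position. If Bob has a move after which she must answer in $P$, and all these answers lead to positions $\preceq Q$, then $P\preceq Q$. The following rules, for distinct vertices $p,q,r,s$, account for almost all the forced moves below.
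\begin{itemize}
\item If Alice needs $\{p\}$, she must claim $p$.
\item If she needs $\{p,q\}$ and $\{q,r\}$, she must claim $p$, $q$ or $r$. Otherwise Bob claims $q$, and then $p$ or $r$.
\item If she needs $\{p,q\}$, $\{q,r\}$ and $\{r,s\}$, she must claim $q$ or $r$, by the previous rule applied twice.
\end{itemize}

A position $P$ is \emph{bad} if $Z+P$ is not winning. If $P\preceq Q$ and $Q$ is bad, so is $P$. Also, $P$ is bad if Observation~\ref{obs:race} lets Bob finish first in $P$, since he can start by claiming $z$.

\section{Bounded paths}\label{sec:paths}

Consider a forest in which some vertices are already dominated by Alice and some by Bob. The latter are called \emph{marked}. This defines a position, in which each player needs $N[w]$ for every $w$ that he or she does not dominate. Marks can only help Bob.

For $X,Y\in\{A,B\}$, the \emph{bounded path} $XY_n^U$ is the path $1,\dots,n$ in which $1$ is dominated by player $X$, the vertex $n$ is dominated by player $Y$, and the vertices of $U$ are marked. It corresponds to $[Xo^nY]^U$ in~\cite{MM}. We omit the braces of $U$, and we ignore its elements that lie outside the path or on an end labeled $B$. Thus $XY_0=0$, $AA_1=Z$, and $AB_1$ has no needs. The positions $AA_2$, $BB_2$ and $AB_2$ consist of a pair needed by Bob only, by Alice only, and by both, respectively.

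If Bob claims $i$ in $XY_n$, then the answers $i+1$ and $i-1$ respectively leave
\[ XB_{i-1}+AY_{n-i-1}\qquad\text{and}\qquad XA_{i-2}+BY_{n-i}, \]
and any marks stay in place. By pairing consecutive vertices, all bounded paths are safe except for those of type $BB$ and odd order. Note that $BB_2$ is bad and $BB_2\preceq0$.

Call $AB_n^U$ \emph{strong} if $U\subseteq\{2,3,n-2\}$, with the exception of $AB_3^{1,2}$.

\begin{lemma}\label{lem:strong}
If $AB_n^U$ is strong, then $AB_n^U\succeq0$.
\end{lemma}

\begin{proof}
We use induction and Lemma~\ref{lem:compare}. For $n\le1$ there are no needs. For $n=2$, Alice answers a move with the other vertex, and if she starts she leaves $Z$. Let $n\ge3$. One of $1,2$ is unmarked, so by claiming $3$ Alice reaches a position $\succeq AA_2+AB_{n-3}^{n-5}\succeq AA_2$, which is winning. This gives (iii). For (i), she answers
\begin{itemize}
\item $1$ by $3$, reaching a position $\succeq AB_{n-3}^{n-5}$;
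\item $i$ by $i+1$ for $2\le i<n$, reaching a position $\succeq AB_{i-1}^{2,3}+AB_{n-i-1}^{n-i-3}$;
\item $n$ by $n-1$, reaching a position $\succeq AB_{n-2}^{2,3}$.
\end{itemize}
All these paths are strong.
\end{proof}

\begin{lemma}\label{lem:BB}
We have $AA_2+BB_2\succeq0$, and $BB_n^{n-2}\succeq BB_2$ for every even $n$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:compare}. For the first inequality, Alice always claims a vertex of $BB_2$. The second is clear for $n\le2$. For $n\ge4$, her move $1$ leaves the strong path $AB_{n-1}^{n-3}$, which gives (ii). For (i), she answers
\begin{itemize}
\item an odd $i$ by $i+1$, leaving $BB_{i-1}+AB_{n-i-1}^{n-i-3}$;
\item an even $i<n$ by $i-1$, leaving $BA_{i-2}+BB_{n-i}^{n-i-2}$;
\item $n$ by $n-1$, leaving a position $\succeq BB_{n-2}$.
\end{itemize}
Lemma~\ref{lem:strong} and induction apply in each case.
\end{proof}

\begin{lemma}\label{lem:AA}
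For every $n\ge1$, we have $Z+AA_n^{2,5}\succeq Z+AA_2$.
\end{lemma}

\begin{proof}
The case $n=1$ is Lemma~\ref{lem:trap}, and $n=2$ is trivial. For $n\ge3$ we check (i), by induction.
\begin{itemize}
\item Bob claims $1$ or $2$. If $n=3$, the path is still safe and Alice claims $z$. Otherwise she claims $3$, reaching a position $\succeq Z+AA_{n-3}^{2}$.
\item Bob claims $3$. Alice claims $2$, which creates a second trap and leaves a safe position.
\item Bob claims $i\ge4$. Alice claims $i-1$, leaving $Z+AA_{i-2}^{2,5}+BA_{n-i}$, where $BA_{n-i}\succeq0$.
\item Bob claims $z$ and $n\ne5$. Alice claims $n-1$. Then $n$ is a trap, and the position is $\succeq Z+AA_{n-2}^{2,5}$.
\end{itemize}
If Bob claims $z$ and $n=5$, Alice claims $3$. In the resulting position $P$ she has no need, while Bob needs $\{1,2\}$, $\{2,4\}$ and $\{4,5\}$. To see that $P\succeq Z+AA_2$, let her follow in $R+P$ a winning strategy for $R+Z+AA_2$. If this strategy tells her to leave $R$ before Bob does, then what remains of $R$ is safe, and she wins by claiming $2$, which creates traps at $1$ and $4$. If Bob leaves $R$ first, his move misses $\{1,2\}$ or $\{4,5\}$. She regards the move as $z$ and that pair as $AA_2$, and continues by Observation~\ref{obs:mono}(b).
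\end{proof}

\section{Forests}\label{sec:forests}

\begin{theorem}[\cite{MM}]\label{th:linear}
The outcome of the Maker-Maker domination game on a forest $F$ can be computed in linear time.
\end{theorem}

In this section we reduce the game to a sum of rooted trees and a trap, state which of these sums are winning, and deduce the theorem.

\subsection{Bottom-to-top strategies for Bob}

\begin{lemma}\label{lem:matching}
Let $T$ be a tree rooted at $r$. Suppose that, in a safe position, Alice needs $N_T[w]$ for every vertex $w\ne r$ of $T$. Then $T$ has a matching covering $V(T)\setminus\{r\}$. If she also needs $N_T[r]$, then $T$ has a perfect matching.
\end{lemma}

\begin{proof}
If $T$ is reduced to $r$, then Alice does not need $\{r\}$, as Bob could claim it. Otherwise let $x$ be a deepest vertex, and let Bob claim its parent $y$. Each child of $y$ becomes a singleton need, so $x$ is the only child and Alice must claim it. Match $x$ with $y$ and apply induction to $T-\{x,y\}$.
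\end{proof}

A \emph{branch} is a rooted tree in which Alice dominates exactly the root and every childless vertex is marked. A \emph{loose tree} is a tree in which Alice dominates nothing and every vertex of degree at most $1$ is marked; we root it at such a vertex.

Take the matching of Lemma~\ref{lem:matching} in a safe branch or loose tree $T$. A vertex is \emph{upper} if it is matched with one of its children, called its \emph{mate}, and \emph{lower} otherwise. All neighbors of a lower vertex are upper. In the branch $AB_n^U$, the vertex $i$ is upper exactly when $n-i$ is odd.

Let $u$ be upper. Bob can claim the upper vertices of the subtree rooted at $u$, deepest first, and each time Alice must claim the mate. This \emph{prunes} $u$: it deletes that subtree and marks the parent of $u$, if there is one. The result is $\succeq T$. Pruning all upper vertices of a branch leaves no needs. Pruning all upper vertices of a loose tree except its root leaves two marked vertices. Hence
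\begin{equation}\label{eq:prune}
T\preceq0\ \text{ for every branch }T,\qquad T\preceq BB_2\ \text{ for every loose tree }T,
\end{equation}
both inequalities being trivial when $T$ is unsafe.

\subsection{Isolated vertices and cherries}

If $\ell$ is a leaf with neighbor $m$, then $m$ is at least as good a first move as $\ell$. To see this, exchange the names of the two vertices and apply Observation~\ref{obs:mono}(b).

\begin{lemma}\label{lem:cherry}
Suppose that a vertex $c$ of $F$ is isolated or adjacent to two leaves. Then $o(F)=\oA$ if and only if $F-c$ has a matching covering $V(F)\setminus N[c]$.
\end{lemma}

\begin{proof}
Given the matching, Alice claims $c$. The position is safe by pairing, and Bob has an empty need or two traps, so Lemma~\ref{lem:trap} applies. Conversely, suppose that she wins. We may assume that she does not start on a leaf adjacent to $c$. Then she starts on $c$, for otherwise Bob claims $c$ and leaves her an empty need or two singleton needs. Apply Lemma~\ref{lem:matching} to each component of $F-c$, rooted at the neighbor of $c$ if it contains one.
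\end{proof}

\subsection{The skeleton and the first move of Alice}

Assume now that there is no such vertex $c$. The \emph{pendant} edges, those containing a leaf, are then disjoint. Write each of them as $m\ell$ with $\ell$ a leaf, and call $m$ its \emph{support}; for an isolated edge, choose either end. The \emph{skeleton} $S_F$ is obtained by deleting both ends of every pendant edge. Each of its vertices has degree at least $2$ in $F$, and its neighbors outside $S_F$ are supports.

We may assume that the first move $v$ of Alice is a support or a vertex of $S_F$. Let $P_v$ be the position reached if, after this move, Bob claims the support and Alice the leaf of every pendant edge not containing $v$.

\begin{lemma}\label{lem:pendant}
The first move $v$ wins if and only if $P_v$ is winning.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the positions before and after the exchange on one edge $m\ell$. Since Alice must answer $m$ by $\ell$, we have $P\preceq P'$. Conversely, $P\succeq P'+AB_2$ by Observation~\ref{obs:mono}(b), with $AB_2$ placed on $\{m,\ell\}$, and $AB_2\succeq0$.
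\end{proof}

Mark the vertices of $S_F$ that are adjacent to a support other than $v$. A component of $S_F-v$ is a branch if it contains a neighbor of $v$, which is unique and serves as its root. Otherwise it is a loose tree. Up to superfluous needs, $P_v$ is the sum of these components, with the following addition.
\begin{itemize}
\item If $v$ is a support, its leaf is a trap $Z$.
\item If $v$ is an unmarked vertex of $S_F$, Bob also needs the nonempty set of the roots of the branches.
\end{itemize}

\begin{lemma}\label{lem:first}
If $v$ is a support and $P_v$ is winning, then $v$ has a neighbor in every component of $S_F$. If $v\in S_F$, then $P_v$ is winning if and only if $v$ is unmarked and adjacent to all other vertices of $S_F$.
\end{lemma}

\begin{proof}
The first statement follows from~\eqref{eq:prune}, as $BB_2$ is bad. Let $v\in S_F$. If $v$ is adjacent to all other vertices of $S_F$, then these are marked and Alice has finished. Bob has a need exactly when $v$ is unmarked.

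Otherwise some component $T$ is a loose tree or a branch with at least two vertices. We may assume that $P_v$ is safe. Bob prunes the other components completely, and prunes $T$ until one upper vertex remains. Alice still has a need in $T$. If $T$ is a branch, Bob finishes by claiming its root. If $T$ is loose, his only possible need is the set of the roots of the branches. Alice has claimed none of them, so he finishes in at most one move.
\end{proof}

\subsection{Favorable branches for Alice}

A \emph{leg} at a vertex is a path on two new vertices, attached to it by one end.

\begin{definition}\label{def:fav}
A branch is \emph{favorable} if it is one of the following:
\begin{enumerate}
\item a strong path;
\item $AB_n^U$ with $n\ge9$ odd and $U\subseteq\{2,5,n-2\}$;
\item $AB_n^U$ with $n\in\{9,11\}$ and $\{3,5\}\subseteq U\subseteq\{2,3,5,n-2\}$;
\item a \emph{fork}, that is, a path $1,2,3$ rooted at $1$ with at least two legs at $3$, in which only $2$, $3$ and the childless vertices may be marked.
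\end{enumerate}
The branches of types 3 and 4 are \emph{weak}.
\end{definition}

\begin{theorem}[\cite{MM}]\label{th:main}
Let $T_1,\dots,T_k$ be branches. Then $Z+T_1+\dots+T_k$ is winning if and only if every $T_i$ is favorable and at most one is weak.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\subsection{Proof of Theorem~\ref{th:linear}}

If Lemma~\ref{lem:cherry} applies, its condition is tested in linear time by matching greedily from the leaves. Otherwise, by Lemmas~\ref{lem:pendant} and~\ref{lem:first} and Theorem~\ref{th:main}, we have $o(F)=\oA$ if and only if one of the following holds:
\begin{itemize}
\item some vertex of $S_F$ is adjacent to all the others and to no support;
\item some support $v$ has a neighbor in every component of $S_F$, all the resulting branches are favorable, and at most one is weak.
\end{itemize}
The first condition is checked in linear time, and so is the second for a given $v$. It remains to find $v$.

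If $S_F$ is empty, any support works. If $S_F$ has several components, at most one support is adjacent to all of them, since two would create a cycle. It is found by counting the neighbors of each support in $S_F$.

If $S_F$ is connected, the branch depends only on its root $r$: the root is marked when it is adjacent to at least two supports, and any other vertex when it is adjacent to at least one. If $S_F$ is a path, we try its two ends. If it has the shape of a fork, we first count the neighbors of its center that are adjacent to a support, and then test each leaf as a root in constant time. No other shape is favorable. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subsection{The direct part}

By~\eqref{eq:prune}, it suffices to show that every unfavorable branch is bad, and so is every sum of two weak branches. For this we may assume safety, prune, and erase marks on vertices that have children. Pruning shortens a branch from below, and the next lemma shortens it from above.

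\begin{lemma}[Cutting]\label{lem:cut}
Let a safe branch $T$ begin with a path $1,\dots,j+2$ from its root, where each of $1,\dots,j+1$ has only one child. If $j\ge3$ and $j$ is upper, then $T\preceq T'$, where $T'$ is the branch formed by $j+2$ and its descendants.
\end{lemma}

\begin{proof}
Bob claims $j$, and Alice must claim $j-1$ or $j+1$. The subtree rooted at $j+1$ has odd order, so the answer $j-1$ is unsafe by Lemma~\ref{lem:matching}. The answer $j+1$ leaves $T'$ and another branch, which is $\preceq0$.
\end{proof}

Let $H_m$ be the branch formed by the path $1,\dots,m$, rooted at $1$, and two legs $b_1b_2$ and $c_1c_2$ at $m$, with only the childless vertices $b_2,c_2$ marked. Let $J_m=AA_{m+2}^{m+2}+BB_2$. In $J_m$ we write $b_1,b_2$ for $m+1,m+2$, and $c_1,c_2$ for the vertices of $BB_2$. With these names, Bob plays in the same way in both positions.

\begin{lemma}\label{lem:hub}
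$H_m$ is bad for every $m\ne3$, and $J_m$ is bad for $m\in\{1,2,4,5\}$.
\end{lemma}

\begin{proof}
For $m=1$, Bob claims $z$. Alice has two disjoint needs and Bob threatens to finish with $1$, so she claims $1$. In $J_1$ he then finishes with $b_1$. In $H_1$ the move $b_1$ forces $b_2$, and he finishes with $c_1$. In both cases Alice has not met $\{c_1,c_2\}$.

For $m\in\{2,4\}$, Bob claims $m$. This meets all his needs except $\{z\}$ and the neighborhoods of $1,\dots,m-2$. Alice now needs $\{b_1,b_2\}$, $\{c_1,c_2\}$ and a subset of $\{m-1,b_1,c_1\}$. She must claim one of these five vertices, or else Bob claims $b_1$, $c_1$ and $m-1$ in turn. If $m=2$, she still has a need and Bob finishes with $z$. If $m=4$, two of her disjoint needs $\{1,2,3\}$, $\{b_1,b_2\}$, $\{c_1,c_2\}$ remain. Bob claims $z$ and wins the race with the pair $\{1,2\}$.

For $m=5$, Bob claims $2$, and Alice must claim $1$, $3$ or $4$. After $1$ or $3$, he claims $5$ and concludes as for $m=2$. After $4$, he claims $3$, which forces $1$ and leaves $H_1$ or $J_1$.

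For $m\ge6$, Lemma~\ref{lem:cut} with $j=m-3$ gives $H_m\preceq H_2$.
\end{proof}

\begin{lemma}\label{lem:path}
If $AB_n^U$ is not bad, then it is favorable.
\end{lemma}

\begin{proof}
We exclude three patterns of marks.

\emph{(1) An upper mark $i\notin\{2,3\}$.} Prune to $AB_{i+1}^i$. For $i=1$ this has the same needs as $BB_2$. For $i\ge5$, cutting at $j=i-2$ gives
\begin{equation}\label{eq:upper}
AB_{i+1}^i\preceq BB_2 .
\end{equation}
For $i=4$, Bob claims $2$ and Alice must claim $1$, $3$ or $4$. One of her needs $\{1,3\}$, $\{4,5\}$ remains, and Bob finishes with $z$.

\emph{(2) A lower mark $i\le n-4$ with $i\notin\{2,3,5\}$.} Prune to $AB_{i+4}^i$. For $i=1$, Bob claims $3$ and Alice must claim $2$ or $4$. She still has a need, and he finishes with $z$. For $i\in\{4,6,7\}$, Bob claims $i+2$ and Alice must claim $i+3$ or $i+1$. This leaves $AB_{i+1}^i$ or $J_{i-2}$, and both are bad. For $i\ge8$, cutting at $j=i-5$ reduces to the case $i=4$.

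\emph{(3) Marks on $3$ and $5$, with $n\ge13$ odd.} Prune to $AB_{13}^{3,5}$ and let Bob claim $11$. Alice must claim $12$ or $10$. The first answer leaves $AB_{10}^{3,5}$, which is bad by (1). The second leaves $AA_9^{3,5}+BB_2$, with $BB_2$ on $\{12,13\}$. Bob then claims $8$, and Alice must claim $9$, $7$ or $6$.
\begin{itemize}
\item After $9$, what remains is $AB_7^{3,5}+BB_2\preceq BB_2$.
\item After $7$, Bob claims $5$ and she must claim $3$, $4$ or $6$. Two of her needs $\{1,2,3\}$, $\{4,6\}$, $\{12,13\}$ remain. He claims $z$ and wins the race with the pair $\{1,2\}$.
\item After $6$, Bob claims $2$ and she must claim $1$, $3$ or $4$. He claims $z$ and threatens to finish with $5$. As she still needs $\{7,9\}$ and $\{12,13\}$, she claims $5$. He claims $7$, forcing $9$, and finishes first with a free vertex of $\{3,4\}$.
\end{itemize}

By (1) and (2), either $U\subseteq\{2,3,n-2\}$, or $n\ge9$ is odd and $5\in U\subseteq\{2,3,5,n-2\}$. In the first case the path is strong, because $AB_3^{1,2}$, where only Alice has needs, is bad. In the second case it is of type 2 or 3, by (3).
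\end{proof}

\begin{remark}
For $AB_{11}^7$, the arXiv version of~\cite{MM} has Bob claim $9$, $5$ and $z$. The answers $8$, $4$ and $2$ then create two traps and win for Alice. The case $m=5$ of Lemma~\ref{lem:hub} avoids this line and confirms that the path is bad.
\end{remark}

\begin{lemma}\label{lem:branching}
If a branch $T$ is not bad and some vertex has at least two children, then $T$ is a favorable fork.
\end{lemma}

\begin{proof}
We first show that a branch is bad if an upper vertex $y$ has a child $y'$ other than its mate. The vertex $y'$ is upper. Bob prunes until the subtree at $y$ consists of $y$, $y'$ and their mates. He then claims $y$, forcing its mate. Now $y'$ and its mate form $BB_2$, and the rest is empty or a branch, so~\eqref{eq:prune} applies.

Thus a vertex of $T$ with at least two children is lower. If it is the $m$-th vertex from the root, pruning gives $T\preceq H_m$, and so $m=3$. Hence $T$ is a path $1,2,3$ with at least two paths of even order attached to $3$.

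Suppose that one of these has at least four vertices. Prune until they are just $b_1b_2b_3b_4$ and $c_1c_2$. Bob claims $b_2$, and Alice must claim $b_3$ or $b_1$. After $b_3$, the vertex $3$ is upper with two children. After $b_1$, Bob claims $c_1$, which forces $c_2$ and leaves $J_1$. Both positions are bad, so all the attached paths are legs.

Finally, pruning all legs but any given one leaves a path $AB_5^U$. By Lemma~\ref{lem:path}, neither $1$ nor $4$ is marked in it.
\end{proof}

\begin{lemma}\label{lem:twoweak}
The sum of two weak branches is bad.
\end{lemma}

\begin{proof}
By pruning, a weak branch is $\preceq H_3$ or $\preceq AB_9^{3,5}$. Let $J=AA_5^{3,5}+BB_2$, which is $J_3$ with $3$ marked. We claim that $AB_9^{3,5}\preceq J$. Bob claims $7$, and Alice must claim $6$ or $8$. The first answer leaves $J$. The second leaves $AB_6^{3,5}$, which is $\preceq BB_2$ by~\eqref{eq:upper}, and $BB_2\preceq J$ because $AA_5^{3,5}\succeq AB_5^3\succeq0$.

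It remains to consider $Z+W+W'$ with $W,W'\in\{H_3,J\}$. We use primes for the vertices of $W'$. Bob claims $z$, and as long as Alice plays in $\{1,2\}$ or $\{1',2'\}$, he takes the other vertex of the pair. By symmetry, her first other move $x$ is in $W$. If $W=H_3$, we may assume $x\notin\{c_1,c_2\}$, and Bob claims $c_1$, forcing $c_2$. In either case he then claims $3'$.

Let $e$ of the pairs $\{1,2\}$, $\{1',2'\}$ be still free. Each need of Bob contains one of these $e$ pairs or a fixed free pair in $\{3,b_1,b_2\}$. On the other hand, Alice has $e+2$ disjoint needs. Two of them are $\{b_1',b_2'\}$ and $\{c_1',c_2'\}$. If $\{1',2'\}$ is free, it is another. If $\{1,2\}$ is free, she has a need in $W$, since $x$ cannot meet both $\{1,2,3\}$ and the need $\{b_1,b_2\}$ (in $H_3$) or $\{c_1,c_2\}$ (in $J$). So Bob wins the race.
\end{proof}

Lemmas~\ref{lem:path}, \ref{lem:branching} and~\ref{lem:twoweak} prove the direct part.

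\subsection{The converse part}

We show that $Z+T\succeq Z$ when $T$ is of type 2, and that $Z+T$ is winning when $T$ is weak.

\begin{lemma}\label{lem:odd}
Let $n$ be odd, $U\subseteq\{2,3,5,n-2\}\setminus\{1\}$ and $P=Z+AB_n^U$.
\begin{enumerate}
\item[(a)] If $3\notin U$, then $P\succeq Z$.
\item[(b)] If $n\le11$, then $P$ is winning.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n\le7$ the path is strong, so let $n\ge9$ and put $V=U\cap\{2,3,5\}$. By Lemma~\ref{lem:trap}, it suffices to answer each move of Bob with a position that is $\succeq Z$ in case (a), and winning in case (b). Alice answers as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l}
\text{Bob} & \text{Alice} & \text{the resulting position is}\ \succeq\\ \hline
1\text{ or }2 & 3 & Z+AB_{n-3}^{2,n-5}\\
3 & 2 & Z+Z+BB_{n-3}^{2,n-5}\\
5 & 6 & Z+AB_4^{2,3}+AB_{n-6}^{n-8}\\
i\ge4\text{ even} & i+1 & Z+AB_{i-1}^{V}+AB_{n-i-1}^{n-i-3}\\
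n & n-1 & Z+AB_{n-2}^{V}\\
z,\text{ in case (a)} & 2 & Z+AB_{n-2}^{3,n-4}\\
z,\text{ in case (b)} & 3 & AA_2+AB_{n-3}^{2,n-5}\\
i\text{ odd},\ 7\le i\le n-2 & i-1 & Z+AA_{i-2}^{V}+BB_{n-i}^{n-i-2}
\end{array}
\]
Lemmas~\ref{lem:trap} and~\ref{lem:strong} and induction settle every row but the last. By Lemma~\ref{lem:BB}, the last position is $\succeq Z+AA_m^V+BB_2$, where $m=i-2$. In case (a), Lemmas~\ref{lem:AA} and~\ref{lem:BB} give
\[ Z+AA_m^V+BB_2\succeq Z+AA_2+BB_2\succeq Z. \]

In case (b) we have $m\in\{5,7\}$, and we show that $Z+AA_m^{2,3,5}+BB_2$ is winning. A move in $BB_2$ is answered there, and then $AA_m^{2,3,5}\succeq AB_m^{2,3,5}\succeq0$. Alice answers $3$ by $2$ and, if $m=7$, answers $5$ by $6$. Each of these two answers creates a second trap in a safe position. Against any other move she wins the race.
\begin{itemize}
\item If $m=5$, Bob keeps two of the needs $\{z\}$, $\{1,2\}$, $\{3,4,5\}$. Alice claims $3$, and then needs only the pair $BB_2$.
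\item If $m=7$, Bob keeps three of the needs $\{z\}$, $\{1,2\}$, $\{3,4,5\}$, $\{6,7\}$. If he claimed $6$, Alice claims $5$ and uses the pairs $\{2,3\}$ and $BB_2$. Otherwise she claims $3$ and uses $\{5,6\}$ and $BB_2$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:fork}
If $T$ is a favorable fork, then $Z+T$ is winning.
\end{lemma}

\begin{proof}
We may assume that $2$ and $3$ are marked. We use induction on the number $k$ of legs, starting from $k=1$, where $T$ is the strong path $AB_5^{2,3}$. A move in a leg is answered in that leg, which leaves a position at least as good as the one with $k-1$ legs. If Bob claims $3$, Alice claims $2$ and creates a second trap in a safe position. If he claims $1$, $2$ or $z$, she claims $3$. The position is then at least as good as $Z$ or $AA_2$ together with $k$ copies of $AB_2$, so it is winning by Lemma~\ref{lem:strong}.
\end{proof}

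Now let $T_1,\dots,T_k$ be favorable, with at most one weak. By Lemmas~\ref{lem:strong} and~\ref{lem:odd}(a), we have $Z+T_i\succeq Z$ whenever $T_i$ is not weak. Removing these branches one at a time shows that $Z+T_1+\dots+T_k$ is $\succeq Z$, or $\succeq Z+W$ for a weak branch $W$. The first position is winning, and so is the second, by Lemmas~\ref{lem:odd}(b) and~\ref{lem:fork}. This proves Theorem~\ref{th:main}. \qed

\begin{thebibliography}{9}

\bibitem{Beck}
J.~Beck.
\newblock \emph{Combinatorial Games: Tic-Tac-Toe Theory}.
\newblock Cambridge University Press, 2008.

\bibitem{BDKS}
Cs.~Bujt\'as, P.~Dokyeesun, S.~Klav\v{z}ar and M.~Stojakovi\'c.
\newblock Criticality for Maker-Breaker domination games with predomination.
\newblock arXiv:2503.11907, 2025.

\bibitem{Conway}
J.~H. Conway.
\newblock \emph{On Numbers and Games}.
\newblock Academic Press, 1976.

\bibitem{MM}
E.~Duch\^ene, A.~Dumas, N.~Oijid, A.~Parreau and E.~R\'emila.
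\newblock The Maker-Maker domination game in forests.
\newblock \emph{Discrete Applied Mathematics}, 348:6--34, 2024.
\newblock Our comparisons refer to the version arXiv:2306.05728.

\bibitem{MB}
E.~Duch\^ene, V.~Gledel, A.~Parreau and G.~Renault.
\newblock Maker-Breaker domination game.
\newblock \emph{Discrete Mathematics}, 343:111955, 2020.

\bibitem{ES}
P.~Erd\H{o}s and J.~L. Selfridge.
\newblock On a combinatorial game.
\newblock \emph{Journal of Combinatorial Theory, Series A}, 14:298--301, 1973.

\bibitem{GS}
F.~Galliot and J.~S\'enizergues.
\newblock A unified convention for achievement positional games.
\newblock arXiv:2503.18163, 2025.

\bibitem{HJ}
A.~W. Hales and R.~I. Jewett.
\newblock Regularity and positional games.
\newblock \emph{Transactions of the American Mathematical Society}, 106:222--229, 1963.

\end{thebibliography}

\end{document}
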